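\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\wid}{width}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\prw}{\mathbf{P}}
\newcommand{\erw}{\mathbf{E}}

\title[The time constant of low-intensity interlacements]{A short proof of sharp bounds on the chemical distance in low-intensity random interlacements}
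\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho_u$ be the time constant of the chemical distance in random interlacements of intensity $u$ on $\Z^d$, $d\ge5$. Hern\'andez-Torres, Procaccia and Rosenthal showed that for small $u$ its order lies between $u^{-1/2+\varepsilon}$ and $u^{-1/2}$. We give a short proof of both bounds, which also removes the $\varepsilon$. The lower bound is a first moment computation. It requires neither multi-scale renormalization nor a decoupling inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The model of random interlacements, due to Sznitman~\cite{Sz}, is a Poisson cloud of two-sided random walk trajectories in $\Z^d$, $d\ge 3$, whose density is governed by a parameter $u>0$. The vertices and edges traversed by these trajectories form the interlacements graph $\cI^u$. This graph is almost surely connected for every $u$~\cite{ProcTyk,RS}, and on large scales its metric is comparable to that of the lattice~\cite{CP,DRS}. We are concerned with the size of the comparison constant when $u$ is small.

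For $x\in\Z^d$, let $[x]_u$ be a vertex of $\cI^u$ nearest to $x$ in $\ell^1$, with ties broken in a translation invariant way. The \textbf{chemical distance} $d_u(x,y)$ is the graph distance in $\cI^u$ between $[x]_u$ and $[y]_u$. The \textbf{time constant} is the almost sure limit
\begin{equation}\label{eq:rho}
 \rho_u(x)=\lim_{n\to\infty}\frac{d_u(0,nx)}{n}.
\end{equation}
It is deterministic, and it extends to a norm on $\mathbb{R}^d$ that is invariant under the symmetries of the lattice. See~\cite{CP,DRS}, and the introduction of~\cite{HPR} for the passage from the induced graph to the graph of traversed edges.

We prove the following two bounds.

\begin{theorem}\label{thm:upper}
For each $d\ge5$ there is $C_1=C_1(d)<\infty$ such that
\[
 \rho_u(x)\le \frac{C_1}{\sqrt u}\,|x|_2\qquad\text{for all }u\in(0,1)\text{ and }x\in\mathbb{R}^d.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
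For each $d\ge5$ there is $C_2=C_2(d)>0$ such that
\[
 \rho_u(x)\ge \frac{C_2}{\sqrt u}\,|x|_2\qquad\text{for all }u\in(0,1)\text{ and }x\in\mathbb{R}^d.
\]
\end{theorem}

Theorem~\ref{thm:upper} is due to Hern\'andez-Torres, Procaccia and Rosenthal~\cite[Theorem~1]{HPR}. Their lower bound~\cite[Theorem~2]{HPR} has $u^{-1/2+\varepsilon}$ in place of $u^{-1/2}$, for $u$ small in terms of $\varepsilon>0$, so it is contained in Theorem~\ref{thm:lower}.

\begin{remark}
The lower bound in~\cite{HPR} rests on large deviation theorems for the capacity of a random walk range and for the intersection of two ranges, a quantitative estimate on cut points, a comparison with a branching process, and a multi-scale renormalization driven by the decoupling inequality of~\cite{PopTei}. None of these is used here. The proof of Theorem~\ref{thm:lower} needs only textbook estimates on simple random walk and the fact that cut times exist when $d\ge5$.
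\end{remark}

The unit ball of $\rho_u$ is the limit shape of large chemical balls. \v{C}ern\'y and Popov~\cite{CP} asked whether it becomes round as $u\to0$, and it was conjectured in~\cite{HPR} that $\sqrt u\,\rho_u$ tends to a multiple of the Euclidean norm. For $d\ge5$, Hern\'andez-Torres, Li, Procaccia and Shiraishi~\cite{HLPS} have recently proved that $\rho_u/\rho_u(e_1)$ tends to the Euclidean norm. They leave the size of $\rho_u(e_1)$ open~\cite[Open problem~1]{HLPS}. Theorems~\ref{thm:upper} and~\ref{thm:lower} determine its order. We do not prove that $\sqrt u\,\rho_u(e_1)$ converges.

\subsection{Proof strategy}

\subsubsection{Theorem~\ref{thm:upper} (upper bound)}
The plan is that of~\cite[Section~4]{HPR}, which draws in turn on~\cite{EP}. A two-dimensional slab is tiled by boxes of side of order $u^{-1/2}$, each box is given its own family of trajectories, and segments of large capacity in neighbouring boxes are linked. We shorten the argument in two ways. A trajectory is assigned to the box of its \emph{last} visit to the slab, so that one estimate on an unconditioned walk suffices. Moreover, the boxes are explored in an oriented fashion, so that no backtracking is needed.

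\subsubsection{Theorem~\ref{thm:lower} (lower bound)}
We cut the trajectories into blocks of $T\approx\delta/u$ steps, where $\delta$ is a small constant. A typical block has diameter of order $\sqrt T$, contains order $T$ cut points, and meets only the two blocks next to it on its trajectory. A path that crosses a slab of width $T$ in much fewer than $T^{3/2}$ steps must therefore use atypical blocks.

To record this, we take a shortest chain in the intersection graph of the blocks used by the path, and attach a few extra blocks that witness possible shortcuts. Minimality of the chain lets us count such configurations as trees, at a total cost $e^{-c\sqrt T}$. The costs of different slabs multiply, because the Green function is summable along a line. Locating a crossing costs only a power of $T$ per slab, so a union bound finishes the proof.

The use of cut points to bound the chemical distance comes from~\cite{HPR}. Cutting trajectories at a uniformly shifted grid of times appears in~\cite[Section~3.1]{HLPS}. First moment bounds for clusters of intersecting finite walks are familiar from subcritical Poisson soups, see for instance~\cite{RR}. Lemma~\ref{lem:moment} is a version for paths of the moment formula for interlacement occupation times, see for instance~\cite{Ro}.

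\subsection{Organization of the paper}
Section~\ref{sec:background} lists the standard facts that we use, and Section~\ref{sec:rw} contains two lemmas on a single walk. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Section~\ref{sec:local} treats the crossing of one slab, and Section~\ref{sec:lower} deduces Theorem~\ref{thm:lower}.

\section{Background and notation}\label{sec:background}

\subsection{Sets, paths and constants}
From now on $d\ge5$. The letters $c$ and $C$ stand for positive constants that depend only on $d$ and may change between appearances. We put $B_z(R)=z+([-R,R)\cap\Z)^d$. All paths are nearest-neighbour paths. We write $\len(w)$ for the number of steps of a finite path $w$, and $\wid(w)$ for the difference between the largest and the smallest first coordinate along it. The graph \emph{traced} by a path consists of the vertices and edges that it traverses. The symbol $w[s,t]$ denotes both a sub-path and its set of vertices, and $\theta_t w=w(t+\cdot)$.

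\subsection{Random walk and capacity}
Under $\prw_x$, let $(X(t))_{t\in\Z}$ be a two-sided simple random walk with $X(0)=x$. The measure $\sum_x\prw_x$ is invariant under the shifts $\theta_t$. Set $p_n(x)=\prw_0(X(n)=x)$ and $G=\sum_{n\ge0}p_n$. For $n\ge1$,
\begin{equation}\label{eq:rw}
 p_n(x)\le Cn^{-d/2},\qquad G(x)\le C(1+|x|_2)^{2-d},\qquad
 \erw_0\, e^{\wid(X[0,n])/\sqrt n}\le C.
\end{equation}
For finite $K\subset\Z^d$ and $x\in K$, let $e_K(x)=\prw_x(X(t)\notin K\text{ for all }t<0)$, and let $\capa(K)=\sum_{x\in K}e_K(x)$. Capacity is monotone in $K$, and every non-zero measure $\mu$ on $K$ satisfies
\begin{equation}\label{eq:energy}
 \capa(K)\ge \frac{\mu(K)^2}{\sum_{x,y}\mu(x)\mu(y)G(x-y)}.
\end{equation}
For these facts see~\cite{La,LL}. A time $t$ is a \emph{cut time} if $X(-\infty,t]\cap X[t+1,\infty)=\emptyset$. Since $d\ge5$, we have~\cite[Chapter~3]{La}
\begin{equation}\label{eq:a}
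 a:=\tfrac12\,\prw_0(0\text{ is a cut time})>0.
\end{equation}

\subsection{Random interlacements}
A \emph{trajectory} is a doubly infinite transient path, taken modulo time shift. Random interlacements at level $u$ is the Poisson process of trajectories with intensity $u\nu$, where $\nu$ is characterized as follows~\cite{Sz}. For every finite $K$, the restriction of $\nu$ to the trajectories that meet $K$ is the image of
\begin{equation}\label{eq:Q}
 \sum_{x\in K}\prw_x\big(\ \cdot\ ;\ X(t)\notin K\text{ for all }t<0\big).
\end{equation}
In particular, the futures of these trajectories, from their first entrance into $K$, have intensity $u\sum_{x\in K}e_K(x)\prw_x$.

For measurable $F\ge0$ we have the occupation identity (see also~\cite[(8)]{HLPS})
\begin{equation}\label{eq:palm}
 \int\sum_{t\in\Z}F(\theta_tw)\,\nu(dw)=\sum_{x\in\Z^d}\erw_xF(X).
\end{equation}
To check it, we may assume that $F(w)=0$ unless $w(0)=x$. Let $H\in\Z$ be the time of the first visit to $x$. By~\eqref{eq:Q} with $K=\{x\}$ and shift invariance, the left side equals
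\[
 \sum_{t\ge0}\erw_x[F(\theta_tX);H=0]=\sum_{t\ge0}\erw_x[F(X);H=-t]=\erw_xF(X).
\]

We also use the Mecke equation~\cite[Chapter~4]{LP}. For a Poisson process of intensity $\mu$ and measurable $f_1,\dots,f_n\ge0$, the sum of $\prod_if_i(w_i)$ over $n$-tuples of distinct points has expectation $\prod_i\int f_i\,d\mu$.

\subsection{Oriented percolation}
Let $\mathbb{L}=\{(i,j)\in\Z^2: i\ge0,\ i+j\text{ even}\}$, with oriented edges from $(i,j)$ to $(i+1,j\pm1)$. There is $q<1$ such that, when sites are open independently with probability $q$, an infinite open oriented path starts from the origin with probability $\vartheta>0$~\cite[Section~10]{Du}. Consequently
\begin{equation}\label{eq:op}
 P\big(\text{an open oriented path joins }(0,0)\text{ to }(2n,0)\big)\ge\vartheta^2/4\qquad(n\ge1).
\end{equation}
Indeed, by symmetry there is probability at least $\vartheta/2$ of an open path from $(0,0)$ to $\{2n\}\times[0,\infty)$, and likewise of one from $\{0\}\times[0,\infty)$ to $(2n,0)$. Two such paths share a site, and Harris' inequality gives~\eqref{eq:op}.

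\section{Estimates on the capacity and the cut times of a random walk}\label{sec:rw}

\subsection{Capacity and escape from a slab}
For an integer $R\ge1$, let $S_R=\Z^2\times([-R,R)\cap\Z)^{d-2}$.

\begin{lemma}\label{lem:cap}
There are $\kappa>0$ and $R_0$, depending only on $d$, such that for $R\ge R_0$ and $x\in B_0(3R)$,
\[
 \prw_x\left(\begin{array}{c}\capa\big(X[0,2R^2]\cap B_0(R)\big)\ge\kappa R^2,\text{ and}\\[2pt]
 X\text{ has a last visit to }S_R,\text{ which lies in }B_0(R)\end{array}\right)\ge\kappa.
\]
\end{lemma}

\begin{proof}
The last $d-2\ge3$ coordinates of $X$ perform a lazy simple random walk. Hence there is $M=M(d)$ such that a walk started with third coordinate at least $MR$ never visits $S_R$ with probability at least $1/2$.

Let $f$ interpolate linearly between $f(0)=x$, $f(R^2)=f(2R^2)=0$ and $f(3R^2)=(M+1)Re_3$. Consider the event
\[
 E=\{|X(t)-f(t)|_\infty<R/2\text{ for }0\le t\le3R^2\}.
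\]
Since $x/R$ ranges over a bounded set, Donsker's theorem gives $c_0=c_0(d)>0$ such that $\prw_x(E)\ge c_0$ for all large $R$, uniformly in $x$. On $E$ we have $X[R^2,2R^2]\subset B_0(R)$, all visits to $S_R$ during $[R^2,3R^2]$ lie in $B_0(R)$, and the third coordinate of $X(3R^2)$ is at least $MR$.

Next, by~\eqref{eq:rw},
\[
 \erw_x\sum_{R^2<s,t\le2R^2}G(X(s)-X(t))\le2R^2\sum_{n\ge0}(n+1)p_n(0)\le CR^2.
\]
Apply~\eqref{eq:energy} to the occupation measure of these $R^2$ times. Markov's inequality gives $\prw_x(\capa(X[R^2,2R^2])<\kappa R^2)\le C\kappa$. Choose $\kappa\le c_0/4$ with $C\kappa\le c_0/2$. By the Markov property at time $3R^2$, the probability in the statement is at least $c_0/4$.
\end{proof}

\subsection{Chemical distance along a walk}
Divide a path of $9T$ steps into nine successive pieces of $T$ steps. Call the path \emph{loose} if, in the graph it traces, the fifth piece is at distance less than $aT$ from the third piece or from the seventh.

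\begin{lemma}\label{lem:loose}
The probability that $X[0,9T]$ is loose tends to $0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
If $t$ is a cut time, then $\{X(t),X(t+1)\}$ is the only traced edge between $X(-\infty,t]$ and $X[t+1,\infty)$. Different cut times give different edges. So if $X[0,9T]$ is loose, one of the intervals $[3T,4T)$ and $[5T,6T)$ contains fewer than $aT$ cut times. The increments of $X$ are i.i.d., so by the ergodic theorem and~\eqref{eq:a} the proportion of cut times in each of these intervals tends to $2a$ in probability.
\end{proof}

\section{The upper bound on the time constant}\label{sec:upper}

It is enough to treat a coordinate direction.

\begin{prop}\label{prop:upper}
There is $\alpha=\alpha(d)$ such that $\rho_u(e_1)\le\lceil\alpha/\sqrt u\,\rceil$ for all $u\in(0,1)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper} given Proposition~\ref{prop:upper}]
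By symmetry and the triangle inequality, $\rho_u(x)\le|x|_1\rho_u(e_1)\le\sqrt d\,(\alpha+1)u^{-1/2}|x|_2$.
\end{proof}

\subsection{An oriented exploration}
Choose $\alpha\ge R_0$ with $1-e^{-\kappa^2\alpha^2}\ge q$, and set $R=\lceil\alpha/\sqrt u\,\rceil$. For $v=(i,j)\in\mathbb{L}$, let $B^v=B_{2R(ie_1+je_2)}(R)$. Let $\cW^v$ be the set of trajectories that have a last visit to $S_R$ and make it in $B^v$. These sets are disjoint, so the restrictions of the interlacements to them are independent.

We construct a set of \emph{reached} sites $v$, each equipped with a set $A^v\subset B^v$ of capacity at least $\kappa R^2$. The origin is reached, with $A^{(0,0)}=B_0(R)$. This box has the required capacity, since by Lemma~\ref{lem:cap} one of its subsets does.

Now proceed column by column. If $v$ has a reached predecessor, let $v'$ be one, chosen by a fixed rule. We \emph{test} $v$ by looking for an interlacement trajectory in $\cW^v$ that meets $A^{v'}$ and whose segment $w^v$, formed by the $2R^2$ steps following its first entrance into $A^{v'}$, satisfies
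\[
 \capa(w^v\cap B^v)\ge\kappa R^2.
\]
If there are such trajectories, we pick one, declare $v$ reached, and put $A^v=w^v\cap B^v$.

\subsection{Proof of Proposition~\ref{prop:upper}}
Each site is tested at most once, and the earlier tests do not involve $\cW^v$. Given those tests, the number of suitable trajectories at $v$ is therefore Poisson. By~\eqref{eq:Q} and Lemma~\ref{lem:cap}, its mean is at least $u\capa(A^{v'})\kappa\ge\kappa^2\alpha^2$. Thus every test succeeds with conditional probability at least $q$, and the reached set stochastically dominates the oriented percolation cluster of the origin. By~\eqref{eq:op}, the site $(2n,0)$ is reached with probability at least $\vartheta^2/4$.

On that event we have $2n$ segments of $2R^2$ steps. The first starts in $B_0(R)$, each of the others starts on the preceding one, and the last meets $B_{4nRe_1}(R)$. Hence
\[
 d_u(0,4nRe_1)\le4nR^2+Y_0+Y_{4nRe_1},\qquad\text{where }Y_z=\max_{y\in B_z(R)}d_u(z,y).
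\]
The variables $Y_z$ are identically distributed, and they are finite because $\cI^u$ is connected. So $(Y_0+Y_{4nRe_1})/n\to0$ in probability. Since the limit~\eqref{eq:rho} is deterministic, $\rho_u(e_1)\le R$.\qed

\section{A local estimate for fast crossings}\label{sec:local}

Let $T$ and $k$ be positive integers. A \emph{fast crossing} from $z\in\Z^d$ is a path in $\cI^u$ that starts at $z$, ends at a vertex whose first coordinate exceeds that of $z$ by $T$, and has at most $akT/2$ steps. We show that every fast crossing produces a configuration from a family of small total weight.

Independently for each trajectory $w$ of the interlacements, choose a uniform residue class of times modulo $T$, and \emph{mark} the times in it. A \emph{block} is a pair $(w,[t,t+T])$ with $t$ marked. It carries the path $w[t,t+T]$. The block $(w,[t+T,t+2T])$ is its \emph{successor}. Two blocks are \emph{consecutive} if one is the successor of the other.

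Configurations of blocks are described by the following deterministic objects.

\begin{definition}\label{def:diagram}
A \emph{diagram} $D$ rooted at $z$ consists of $T$-step paths $\beta_1,\dots,\beta_\ell$ in $\Z^d$, called \emph{pieces}, a \emph{type} in $\{+,-,\times\}$ for each piece, and a \emph{parent} $\phi(i)<i$ for each $i\ge2$. The piece $\beta_1$ has type $\times$ and visits $z$. For $i\ge2$ we require:
\begin{itemize}
 \item if $\beta_i$ has type $+$, it starts where $\beta_{\phi(i)}$ ends;
 \item if $\beta_i$ has type $-$, it ends where $\beta_{\phi(i)}$ starts;
 \item if $\beta_i$ has type $\times$, it shares a vertex with $\beta_{\phi(i)}$.
\end{itemize}
The diagram \emph{occurs} if there are distinct blocks $b_1,\dots,b_\ell$ carrying $\beta_1,\dots,\beta_\ell$ such that $b_i$ is the successor of $b_{\phi(i)}$ for type $+$, $b_{\phi(i)}$ is the successor of $b_i$ for type $-$, and no other two of these blocks are consecutive.

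Given $\eta\in(0,1)$, the \emph{weight} of a diagram with $\ell$ pieces, $r$ of them of type $\times$, is
\[
 \wt(D)=\Big(\frac{\eta}{(T+1)^2}\Big)^{r}(2d)^{-\ell T}.
\]
\end{definition}

\begin{prop}\label{prop:local}
There are $\eta\in(0,1)$ and $T_0$, depending only on $d$, with the following property. For $T\ge T_0$, $1\le k\le\eta\sqrt T$ and $z\in\Z^d$, there is a deterministic family $\cF_z$ of diagrams rooted at $z$, each with at most $10k$ pieces, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item if $\gamma$ is a fast crossing from $z$, then some $D\in\cF_z$ occurs, all of whose pieces meet $\gamma$;
 \item $\sum_{D\in\cF_z}\wt(D)\le2^{-k}$.
\end{enumerate}
\end{prop}

\subsection{Chains and windows}
A \emph{chain} is a diagram in which $\phi(i)=i-1$ for all $i\ge2$. We split a chain of $9k$ pieces into $k$ \emph{windows} of nine successive pieces. Such a chain may be \emph{decorated} by giving some of its windows one \emph{pendant} each. A pendant is an additional piece of type $\times$ whose parent is the fourth, fifth or sixth piece of the window. Pendants are listed after the chain, in the order of their windows.

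A window is \emph{defective} if one of the following holds:
\begin{enumerate}[label=(\alph*)]
 \item it contains a piece of type $\times$, or it has a pendant;
 \item its pieces all have type $+$ or all have type $-$, and the path of $9T$ steps that they form is loose.
\end{enumerate}
For type $-$, the path in (b) runs through the nine pieces in reverse order. This exchanges the third and seventh pieces, which play the same role in the definition of looseness.

The family $\cF_z$ consists of the diagrams rooted at $z$ of the following two kinds:
\begin{enumerate}[label=(\Alph*)]
 \item chains of at most $9k$ pieces whose widths add up to at least $T$;
 \item decorated chains of $9k$ pieces (not counting pendants) with at least $k/2$ defective windows.
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:local}(i)}
Label each step of $\gamma$ by a block that traverses the corresponding edge. Let $\Gamma$ be the graph whose vertices are the blocks used as labels, two distinct blocks being adjacent when their paths share a vertex. Consecutive blocks in $\Gamma$ are adjacent. The labels of two successive steps of $\gamma$ are equal or adjacent, so $\Gamma$ is connected.

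Let $b_1,\dots,b_\ell$ be a shortest path in $\Gamma$ from the first label of $\gamma$ to the last. Give $b_i$ type $+$ if it is the successor of $b_{i-1}$, type $-$ if $b_{i-1}$ is its successor, and type $\times$ otherwise. By minimality, $b_i$ and $b_j$ are not adjacent when $|i-j|\ge2$, and hence not consecutive. We thus obtain a chain rooted at $z$ that occurs. The union of its pieces is connected and contains both endpoints of $\gamma$, so their widths add up to at least $T$. If $\ell\le9k$, the chain is of kind~(A) and we are done.

Suppose that $\ell>9k$, and keep only $b_1,\dots,b_{9k}$. Consider a window $c_1,\dots,c_9$ with no piece of type $\times$. Its blocks are distinct, so they all have the same type and are nine successive blocks of one trajectory. If one of $c_4,c_5,c_6$ has a neighbour in $\Gamma$ other than its two neighbours in the chain, add one such neighbour as a pendant. Do this for every such window.

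\emph{The decorated chain occurs.} By minimality, a pendant is not one of the $b_j$, and a pendant attached to $b_i$ can be adjacent to $b_j$ only if $|i-j|\le2$. Such a $b_j$ is one of $c_2,\dots,c_8$, and both blocks consecutive to it already lie in the window. So no pendant is consecutive to a block of the chain. The parents of two different pendants are at distance at least $7$ in $\Gamma$, so the pendants are neither equal nor consecutive.

\emph{A window that is not defective supplies the labels of at least $aT$ steps of $\gamma$.} Let $c_1,\dots,c_9$ be such a window. It does not contain $b_1$, which has type $\times$. For $i=4,5,6$, the only neighbours of $c_i$ in $\Gamma$ are $c_{i-1}$ and $c_{i+1}$. Consider the first step of $\gamma$ labelled $c_5$. The step before it is labelled $c_4$ or $c_6$, and by symmetry we may assume $c_4$. Go back along $\gamma$ until the label is no longer $c_4$. This happens because the first label is $b_1$. The label found cannot be $c_5$, so it is $c_3$. The intervening steps are all labelled $c_4$, and they lead from a vertex of $c_3$ to a vertex of $c_5$. Since the window is not loose, there are at least $aT$ of them.

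Different windows consist of different blocks, and $\len(\gamma)\le akT/2$. Therefore at most $k/2$ windows are not defective, and the decorated chain is of kind~(B). All the blocks chosen are vertices of $\Gamma$, so they meet $\gamma$.\qed

\subsection{Proof of Proposition~\ref{prop:local}(ii)}
The \emph{shape} of a diagram is its list of types and parents. Fix a shape with $\ell$ pieces, $r$ of them of type $\times$, and fix the increments of all the pieces. Now place the pieces in order. A piece of type $\pm$ has one possible position, and a piece of type $\times$ has at most $(T+1)^2$. Hence, for any set $E$ of increment sequences,
\begin{equation}\label{eq:shape}
 \sum_{\substack{D\text{ rooted at $z$, of the given shape,}\\ \text{with increments in }E}}\wt(D)\le\eta^{r}\,\prw(E),
\end{equation}
where $\prw$ is the law of the increments of $\ell$ independent $T$-step walks.

There are at most $3^{9k}$ shapes of kind~(A). By Markov's inequality and~\eqref{eq:rw}, the widths of at most $9k$ independent walks add up to $T$ or more with probability at most $C^ke^{-\sqrt T}$. Since $\sqrt T\ge k/\eta$, the total weight of kind~(A) is at most $(Ce^{-1/\eta})^k$.

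There are at most $3^{9k}4^k$ shapes of kind~(B). By Lemma~\ref{lem:loose}, we may choose $T_0=T_0(d,\eta)$ so that $X[0,9T]$ is loose with probability at most $\eta$ for $T\ge T_0$. Fix a shape, and let $h$ be the number of its windows that satisfy~(a). Then $r\ge h$, and at least $k/2-h$ other windows must satisfy~(b). Different windows have independent increments under $\prw$, so the right side of~\eqref{eq:shape} is at most
\[
 \eta^h\cdot2^k\eta^{\max(k/2-h,\,0)}\le2^k\eta^{k/2}.
\]
The total weight of kind~(B) is thus at most $(C\sqrt\eta)^k$.

Choose $\eta=\eta(d)$ so small that both totals are at most $4^{-k}$.\qed

\section{The lower bound on the time constant}\label{sec:lower}

Once again a coordinate direction suffices.

\begin{prop}\label{prop:lower}
There are $c,u_0>0$, depending only on $d$, such that $\rho_u(e_1)\ge c/\sqrt u$ for all $u\in(0,u_0)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower} given Proposition~\ref{prop:lower}]
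Since $\rho_u(e_1)\ge1$ for every $u$, the bound extends to $u\in(0,1)$ after decreasing $c$. The vector $x_ie_i$ is the average of $x$ and its reflection in the $i$-th axis, so $|x_i|\rho_u(e_1)\le\rho_u(x)$. Take $i$ with $|x_i|\ge|x|_2/\sqrt d$.
\end{proof}

\subsection{From weights to probabilities}
A \emph{run} is a finite sequence of blocks, each the successor of the one before. It carries the concatenation of their paths. Runs are \emph{apart} if any two of them that belong to the same trajectory are separated by at least one block. Put
\[
 g(x)=\sum_{n\ge1}p_{nT}(x).
\]
By~\eqref{eq:rw} and the inequality $g\le G$,
\begin{equation}\label{eq:g}
 g(x)\le C\min\{T^{-d/2},\,(1+|x|_2)^{2-d}\}.
\end{equation}

\begin{lemma}\label{lem:moment}
For $1\le i\le r$, let $\sigma_i$ be a path from $x_i$ to $y_i$ whose length is a positive multiple of $T$. The probability that $\sigma_1,\dots,\sigma_r$ are carried by $r$ runs that are apart is at most
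\[
 \prod_{i=1}^r(2d)^{-\len(\sigma_i)}\Big(\frac uT+\sum_{j\ne i}g(x_i-y_j)\Big).
\]
\end{lemma}

\begin{proof}
Group the runs by trajectory and order each group in time. This partitions $\{1,\dots,r\}$ into ordered lists.

Fix a list $(i_1,\dots,i_s)$. Count the ways to choose a trajectory together with runs on it that are apart and carry $\sigma_{i_1},\dots,\sigma_{i_s}$ in this order. The starting time of the first run is marked with probability $1/T$, and the gaps between runs are positive multiples of $T$. By~\eqref{eq:palm} and the Markov property, the count has mean
\[
 \frac uT\,\prod_{l=1}^s(2d)^{-\len(\sigma_{i_l})}\prod_{l=2}^sg(x_{i_l}-y_{i_{l-1}}).
\]
Different lists use different trajectories. By the Mecke equation, a given partition is therefore realized with probability at most the product of these means over its lists.

This product is a term in the expansion of the asserted bound: in the $i$-th factor select $u/T$ if $i$ heads its list, and $g(x_i-y_j)$ if $j$ immediately precedes $i$. Different partitions give different selections, so a union bound completes the proof.
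\end{proof}

We now fix the scales. Let $\eta$ be as in Proposition~\ref{prop:local}. For a constant $\delta\in(0,\eta]$, put
\begin{equation}\label{eq:scales}
 T=\lfloor\delta/u\rfloor,\qquad k=\lfloor\delta\sqrt T\rfloor.
\end{equation}
We always take $u$ small enough that $T\ge T_0$ and $k\ge1$.

\begin{cor}\label{cor:product}
The following holds if $\delta=\delta(d)$ is small enough. Let $D_1,\dots,D_m$ be diagrams with at most $10k$ pieces each. Suppose that for $i\ne j$ the pieces of $D_i$ are at Euclidean distance at least $|i-j|T$ from those of $D_j$. Then
\[
 \prob(D_1,\dots,D_m\text{ all occur})\le\prod_{i=1}^m\wt(D_i).
\]
\end{cor}

\begin{proof}
When a diagram occurs, the links of type $\pm$ assemble its blocks into runs, one for each piece of type $\times$. The paths carried by these runs are determined by the diagram, and the runs are apart by Definition~\ref{def:diagram}. Runs from different diagrams have no vertex in common, so they are apart as well.

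Apply Lemma~\ref{lem:moment} to all these paths together. By~\eqref{eq:g}, \eqref{eq:scales} and $d\ge5$, each bracket in that lemma is at most
\[
 \frac uT+CkT^{-d/2}+Ck\sum_{l\ge1}(lT)^{2-d}\le\frac{\delta}{T^2}+C\delta\,T^{(1-d)/2}\le\frac{C\delta}{T^2}.
\]
On the left, the second term accounts for the runs of the same diagram and the third for those of the other diagrams. For small $\delta$, the right side is at most $\eta/(T+1)^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
Fix $\delta$ as in Corollary~\ref{cor:product}. For $m\ge1$, let $E_m$ be the event that $\cI^u$ contains a path $\gamma$ of at most $m\,akT/2$ steps from $\{x:|x|_1\le mT\}$ to $\{x:x\cdot e_1\ge9mT\}$.

Suppose that $E_m$ holds. For $0\le j<2m$, set $s_j=(m+4j)T$. Let $\gamma_j$ be the part of $\gamma$ that ends at its first visit to $\{x\cdot e_1=s_j+T\}$ and starts at the last earlier visit to $\{x\cdot e_1=s_j\}$. These $2m$ sub-paths occupy disjoint time intervals, in increasing order of $j$. By the bound on the length of $\gamma$, at least $m$ of them are fast crossings.

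Select $m$ fast ones, and let $z_1,\dots,z_m$ be their starting points, in order. With $z_0=0$,
\begin{equation}\label{eq:roots}
 \sum_{i=1}^m|z_i-z_{i-1}|_1\le mT+\len(\gamma)\le2mT^2.
\end{equation}
By Proposition~\ref{prop:local}(i), there are diagrams $D_i\in\cF_{z_i}$ that occur and whose pieces meet the respective crossings. A piece that meets $\gamma_j$ has all its first coordinates in $[s_j-T,s_j+2T]$. For $j\ne j'$ these intervals are at distance $(4|j-j'|-3)T\ge|j-j'|T$. So $D_1,\dots,D_m$ satisfy the hypothesis of Corollary~\ref{cor:product}.

The number of sequences $(z_1,\dots,z_m)$ that satisfy~\eqref{eq:roots} is at most
\[
 e^{2m}\Big(\sum_{x\in\Z^d}e^{-|x|_1/T^2}\Big)^m\le(CT^{2d})^m.
\]
Take a union bound over these sequences and over the choices of $D_i\in\cF_{z_i}$ to which Corollary~\ref{cor:product} applies. Together with Proposition~\ref{prop:local}(ii), it gives
\[
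 \prob(E_m)\le\big(CT^{2d}\,2^{-k}\big)^m.
\]
Since $k=\lfloor\delta\sqrt T\rfloor$, there is $u_0=u_0(d)>0$ such that the right side is at most $2^{-m}$ whenever $u<u_0$.

Fix such a $u$ and let $m\to\infty$. By translation invariance, with probability tending to one, $[0]_u$ and $[10mTe_1]_u$ lie within $\ell^1$-distance $mT$ of $0$ and $10mTe_1$, respectively. When this happens and $E_m$ fails, we have $d_u(0,10mTe_1)>m\,akT/2$. By~\eqref{eq:rho} and~\eqref{eq:scales},
\[
 \rho_u(e_1)\ge\frac{ak}{20}\ge\frac{c}{\sqrt u},
\]
which proves the proposition.\qed

\begin{thebibliography}{99}

\bibitem{CP} J.~\v{C}ern\'y and S.~Popov. On the internal distance in the interlacement set. \emph{Electron. J. Probab.} 17 (2012), no.~29.

\bibitem{DRS} A.~Drewitz, B.~R\'ath and A.~Sapozhnikov. On chemical distances and shape theorems in percolation models with long-range correlations. \emph{J. Math. Phys.} 55 (2014), 083307.

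\bibitem{Du} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{EP} D.~Erhard and J.~Poisat. Asymptotics of the critical time in Wiener sausage percolation with a small radius. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 13 (2016).

\bibitem{HLPS} S.~Hern\'andez-Torres, X.~Li, E.~B. Procaccia and D.~Shiraishi. Rotational invariance of chemical distance in low-intensity random interlacements. Preprint (2026), arXiv:2612.01051.

\bibitem{HPR} S.~Hern\'andez-Torres, E.~B. Procaccia and R.~Rosenthal. The chemical distance in random interlacements in the low-intensity regime. \emph{Comm. Math. Phys.} 400 (2023). arXiv:2112.13390.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{La} G.~F. Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

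\bibitem{PopTei} S.~Popov and A.~Teixeira. Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17 (2015). arXiv:1212.1605.

\bibitem{ProcTyk} E.~B. Procaccia and J.~Tykesson. Geometry of the random interlacement. \emph{Electron. Commun. Probab.} 16 (2011), 528--544.

\bibitem{RR} B.~R\'ath and S.~Rokob. Percolation of worms. \emph{Stochastic Process. Appl.} 152 (2022). arXiv:2107.03259.

\bibitem{RS} B.~R\'ath and A.~Sapozhnikov. Connectivity properties of random interlacement and intersection of random walks. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 9 (2012), 67--83.

\bibitem{Ro} J.~Rosen. Intersection local times for interlacements. \emph{Stochastic Process. Appl.} 124 (2014).

\bibitem{Sz} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010), 2039--2087.

\end{thebibliography}

\end{document}
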